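\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\HSexp}{\operatorname{HSexp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hele-Shaw flow on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluid injected at a point of a simply connected, nonpositively curved analytic
surface occupies a smooth topological disk at all times. This theorem of
Hedenmalm and Shimorin is a Hele-Shaw version of Hadamard's theorem. We study
what becomes of it in dimension $n\ge3$. If the curvature is pinched close
enough to $-1$, the fluid domains are smooth and star-shaped for all time, and
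they give rise to a global Hele-Shaw exponential mapping. Without pinching the
theorem is false in every dimension $n\ge3$. The fluid domains need not be
simply connected, even on the universal cover of a closed negatively curved
manifold. On a suitable Cartan--Hadamard manifold the fluid traps a bubble of
air.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Cartan--Hadamard manifold of dimension $n$, that is, a complete
simply connected $C^\infty$-smooth Riemannian manifold with sectional curvature
$K\le0$. Fluid is injected at unit rate at a point $p\in M$ and moves according
to Darcy's law. At time $t$ it occupies a bounded domain $D(t)$, the
{\sl Hele-Shaw domain}, which has the {\sl mean value property}
\begin{equation}\label{mvp}
t\,h(p)=\int_{D(t)}h\,dV
\end{equation}
for all $h$ harmonic near $\overline{D(t)}$. In constant curvature, $D(t)$ is a
metric ball. By the Cartan--Hadamard theorem, the metric balls of $M$ are always
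smooth topological balls, and one would like to know whether the same holds for
$D(t)$.

For real-analytic surfaces, Hedenmalm and Shimorin \cite{HS} proved that it
does. The curves $\partial D(t)$ and their orthogonal trajectories then form a
global system of polar coordinates, the {\sl Hele-Shaw exponential mapping}.
Hedenmalm and Olofsson \cite{HO} showed that some positive curvature may be
admitted, and Ross and Witt Nystr\"om \cite{RW1} treated arbitrary smooth
surfaces for small $t$. The global proofs use the Riemann mapping theorem and
the positivity of a biharmonic Green function on the disk, so they are confined
to $n=2$.

In higher dimensions, the existence of $D(t)$ and the property \eqref{mvp} are
known \cite{BBL,GR}. With no condition on the curvature, such domains may have
holes \cite{RW2,AB}, and the level sets of the Green function may have
complicated topology \cite{EP}. We know of no earlier result that decides the
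topology of $D(t)$ for large $t$ from curvature bounds when $n\ge3$.

We shall see that for $n\ge3$ the answer depends on the pinching.

\smallskip
\noindent(1) There is an $\eps_n>0$ such that if $-(1+\eps_n)^2\le K\le-1$, then
every $D(t)$ is smooth and star-shaped, and the Hele-Shaw exponential mapping
exists on all of $T_pM$ (Theorems \ref{star} and \ref{exp}). No analyticity is
assumed, and no bound on the derivatives of the curvature.

\smallskip
\noindent(2) Negative curvature alone does not make $D(t)$ simply connected.
Every compact connected polyhedron in $\R^{n-1}$ is a retract of a Hele-Shaw
domain in the universal cover of a closed negatively curved $n$-manifold
(Theorem \ref{handles} and Corollary \ref{closed}).

\smallskip
\noindent(3) There is a Cartan--Hadamard $n$-manifold in which $M\setminus D(t)$
has a bounded component for some $p$ and $t$ (Theorem \ref{hole}).

\smallskip
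Holes as in (3) are exactly what is ruled out in \cite{HS,HO}. They are an
effect of the free boundary, since by the maximum principle a superlevel set of
the Green function has no holes.

For (1), we use the Green function to define a substitute for the distance to
$p$, as Colding and Minicozzi do in \cite{CM}. The ordinary distance locates
$\partial D(t)$ only up to an error that grows with $t$. The substitute locates
it with a uniformly small error, and then Caffarelli's flatness argument
\cite{Ca} applies. For (2), we let part of the manifold absorb the fluid. A
device of this kind, with no sign condition on the curvature, occurs in
\cite{EP}. For (3), we make the fluid approach a flat chamber evenly along an
equator, and then wind this equator densely around the chamber. The winding uses
a slow deformation of the metric in the manner of Farrell and Jones \cite{FJ}.

The constant $\eps_n$ comes from a compactness argument. By (2) there is a finite
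critical pinching in each dimension $n\ge3$. We do not know its value, nor
whether $\eps_n$ may be chosen independent of $n$.

\section{Preliminaries on Hele-Shaw domains}

From now on, $n\ge3$ and $m=n-1$. Let $\Delta=\operatorname{div}\nabla$, and let
$G(x,y)$ be the minimal Green function, so that $\Delta G(x,\cdot)=-\delta_x$. We
write $G=G(p,\cdot)$ and $\rho=d(p,\cdot)$. The Green function of a smooth
bounded domain $B$ is denoted by $G_B$ and is extended by zero. The solution of
$\Delta\tau_B=-1$ in $B$ with zero boundary values is denoted by $\tau_B$.

Let $u_t$ be the smallest nonnegative lower semicontinuous function with
$\Delta u_t\le1-t\delta_p$, and put $D(t)=\{u_t>0\}$. By the standard theory of
the obstacle problem (see \cite{BBL,GR}), $u_t$ has compact support,
$u_t-tG\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and
\begin{equation}\label{eq}
\Delta u_t=\chi_{D(t)}-t\delta_p,\qquad
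u_t=tG-\int_{D(t)}G(\cdot,y)\,dV(y).
\end{equation}
This gives \eqref{mvp}; in particular, $D(t)$ has volume $t$. By minimality,
$u_t$ increases with $t$.

Suppose that $v\ge0$ has compact support, is continuous off $p$, and satisfies
$\Delta v\ge1-t\delta_p$ on $\{v>0\}$. Then $v\le u_t$, because $v-u_t$ is
subharmonic on $\{v>0\}$. Hence $u_t$ is the only compactly supported solution
$v\ge0$ of $\Delta v=\chi_{\{v>0\}}-t\delta_p$. The maximum principle also gives
\begin{equation}\label{lower}
u_t\ge tG_B(p,\cdot)-\tau_B\qquad\text{in }B,\text{ whenever }p\in B.
\end{equation}

Let $A_a(r)$ and $V_a(r)$ be the area of the sphere and the volume of the ball of
radius $r$ in constant curvature $-a^2$. Put
\[
\gamma_a(r)=\int_r^\infty\frac{ds}{A_a(s)},\qquad
U_{a,R}(r)=\int_r^\infty\frac{(V_a(R)-V_a(s))_+}{A_a(s)}\,ds .
\]
These are $G$ and $u_t$, with $t=V_a(R)$, in the model space. We drop the index
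$a$ when $a=1$. If $-a_2^2\le K\le-a_1^2$, Laplacian comparison shows that
$\gamma_{a_2}(\rho)\le G\le\gamma_{a_1}(\rho)$ and
\begin{equation}\label{balls}
B(p,R_2)\subset D(t)\subset B(p,R_1),\qquad\text{where }V_{a_i}(R_i)=t.
\end{equation}
The upper bounds use only $K\le-a_1^2$. Thus $G(x,y)\le C(n)\,d(x,y)^{2-n}$ on
every Cartan--Hadamard manifold.

The following nondegeneracy lemma is standard.

\begin{lem}\label{nondeg}
Suppose that $z\in D(t)$, that $p\notin\overline{B(z,s)}$, and that
$\Delta d(z,\cdot)^2\le N$ on $B(z,s)$. Then $\sup_{B(z,s)}u_t\ge s^2/N$.
\end{lem}

\begin{proof}
The function $u_t-d(z,\cdot)^2/N$ is subharmonic in $D(t)\cap B(z,s)$. It is
positive at $z$ and negative on $\partial D(t)$, so it is positive somewhere on
$\partial B(z,s)$.
\end{proof}

Finally, let $-4\le K\le0$. By Jost and Karcher \cite{JK}, every ball of a
certain radius $r_0(n)$ carries harmonic coordinates in which the metric is
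Euclidean at the center and has $C^{1,1/2}$ bounds depending only on $n$. In
these coordinates $\Delta=g^{ij}\partial_{ij}$. Hence Harnack's inequality holds
on unit balls with uniform constants, and a harmonic function $h$ on $B(z,s)$,
$s\le1$, satisfies
\begin{equation}\label{hess}
s\,|\nabla h(z)|+s^2|\nabla^2h(z)|\le C(n)\sup_{B(z,s)}|h|.
\end{equation}

\section{The Green function of a pinched manifold}

In this section and the next two, we assume that
\begin{equation}\label{pinch}
-(1+\eps)^2\le K\le-1,\qquad 0<\eps\le1.
\end{equation}
We define the function $b$ by $G=\gamma(b)$. With $a=1+\eps$, we have
$\gamma_a(r)=a^{n-2}\gamma(ar)\ge\gamma(ar)$, and therefore
\begin{equation}\label{brho}
\rho\le b\le(1+\eps)\rho .
\end{equation}

We shall need Ancona's inequality \cite[Theorem 5]{An}; see also \cite{AS,BH}.
It says that if $-4\le K\le-1$, and $y$ lies on the geodesic segment from $x$ to
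$z$ at distance at least $1$ from both ends, then
\begin{equation}\label{ancona}
G(x,z)\le C(n)\,G(x,y)\,G(y,z).
\end{equation}

\begin{lem}\label{green}
For each $\delta>0$ there is an $\eps=\eps(n,\delta)>0$ such that \eqref{pinch}
implies $|\nabla b-\nabla\rho|\le\delta$ on $M\setminus\{p\}$.
\end{lem}

\begin{proof}
Otherwise the estimate fails at points $z_j$ of manifolds $M_j$ with poles $p_j$
and $\eps_j\to0$. After passing to a subsequence, there are two cases.

Suppose first that $\rho(z_j)$ is bounded. Put $s=\frac14\min\{\rho(z_j),1\}$ and
$E=G-\gamma(\rho)$. On $B(z_j,s)$ we have $|E|=o(1)\,\gamma(\rho(z_j))$ by
\eqref{brho}. By \eqref{hess} and Hessian comparison, we also have
$|\nabla^2E|\le Cs^{-2}\gamma(\rho(z_j))$ there. Taylor's formula along geodesics
gives, at $z_j$,
\[
|\gamma'(b)\nabla b-\gamma'(\rho)\nabla\rho|=|\nabla E|
=o(1)\,\gamma(\rho)/s=o(1)\,|\gamma'(\rho)|.
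\]
Since $\gamma'(b)/\gamma'(\rho)\to1$, this is a contradiction.

Suppose next that $\rho(z_j)\to\infty$. We identify $M_j$ with $\Hy^n$ by normal
coordinates at $z_j$. We arrange that $z_j$ is a fixed point $o$, and that $p_j$
lies on the ray from $o$ to a fixed ideal point $\xi$. By Rauch's theorem, the
metrics converge locally uniformly to the hyperbolic one. The functions
$h_j=G/G(z_j)$ and their gradients are locally bounded. Hence a subsequence
converges, locally uniformly and weakly in $W^{1,2}_{\rm loc}$, to a positive
harmonic function $h$ on $\Hy^n$ with $h(o)=1$. By \eqref{hess} and Taylor's
formula along the lines through $o$, we have $\nabla h_j(o)\to\nabla h(o)$.

Let $y$ be a point whose direction from $o$ makes an angle at least $\vartheta>0$
with that of $\xi$. Since $K\le-1$, the segment $[p_j,y]$ contains a point $q$
with $d(q,z_j)\le c_\vartheta$. If $d(z_j,y)\ge c_\vartheta+1$ and $j$ is large,
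then \eqref{ancona} and Harnack's inequality give
\[
G(p_j,y)\le C\,G(p_j,q)\,G(q,y)
\le C_\vartheta\,G(p_j,z_j)\,\gamma\big(d(z_j,y)-c_\vartheta\big).
\]
Thus $h$ tends to $0$ at every ideal point other than $\xi$. Its representing
measure is therefore the point mass at $\xi$, and $h$ is the Poisson kernel with
pole $\xi$. Consequently, $\nabla\log G+m\nabla\rho\to0$ at $z_j$. But
$\nabla\log G=(\gamma'/\gamma)(b)\,\nabla b$, and $(\gamma'/\gamma)(b)\to-m$
because $b(z_j)\to\infty$. This is again a contradiction.
\end{proof}

\section{Star-shapedness of Hele-Shaw domains}

We first trap $u_t$ between two functions of $b$.

\begin{lem}\label{trap}
Suppose that $\lambda^{-1}\le|\nabla b|^2\le\lambda$, where $1\le\lambda\le2$.
Define $R$ and $R_\pm$ by $V(R)=t$ and $V(R_\pm)=\lambda^{\pm1}t$. Then
\[
\lambda\,U_{R_-}(b)\le u_t\le\lambda^{-1}U_{R_+}(b),\qquad
R_+-R_-\le C(n)\min\{R,1\}\log\lambda .
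\]
\end{lem}

\begin{proof}
Write $U_R=\psi\circ\gamma$. Then $\psi'(\gamma(r))=(V(R)-V(r))_+$, so that
$\psi''(\gamma(r))=A(r)^2$ for $r<R$. Off $p$, the function $G$ is harmonic and
$|\nabla G|=|\nabla b|/A(b)$. Near $p$, the function $\psi(G)-V(R)G$ has bounded
gradient. Hence
\[
\Delta\big[U_R(b)\big]=|\nabla b|^2\chi_{\{b<R\}}-V(R)\,\delta_p .
\]
The same holds with $R_\pm$ in place of $R$. So $\lambda^{-1}U_{R_+}(b)$ is a
supersolution and $\lambda U_{R_-}(b)$ is a subsolution in the sense of
Section~2. The last estimate follows from $(\log V)'(r)\ge\max\{n/r,n-1\}$.
\end{proof}

The next lemma is a form of Caffarelli's theorem that flat free boundaries are
smooth \cite{Ca}. We include the argument because the threshold must depend only
on the Lipschitz norm of the coefficients. Here $B_r$ is the ball of radius $r$
about $0$ in $\R^n$.

\begin{lem}\label{flat}
There is an $\eta=\eta(n)>0$ with the following property. Let $(a^{ij})$ be a
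smooth symmetric matrix on $B_4$ with $a^{ij}(0)=\delta^{ij}$ and
$|\nabla a^{ij}|\le\eta$. Let $v\ge0$ solve
$a^{ij}\partial_{ij}v=\chi_{\{v>0\}}$, and suppose that $0\in\partial\{v>0\}$ and
$|v-\frac12(x_n)_+^2|\le\eta$ on $B_4$. Then, in $B_{1/8}$, the set $\{v>0\}$ is
the region above the graph of a $C^\infty$ function of slope at most $1$. Each
derivative of this function is bounded in terms of its order, $n$, and finitely
many derivatives of $a^{ij}$.
\end{lem}

\begin{proof}
Put $\mathcal A=a^{ij}\partial_{ij}$. Harnack's inequality gives
$v\le C\operatorname{dist}(\cdot,\{v=0\})^2$, and then Schauder's estimates give
$|D^2v|\le C$ in $B_3$. By interpolation,
$|\nabla v-(x_n)_+e_n|\le C\sqrt\eta$ in $B_2$. Differentiating the equation, we
get $|\mathcal A\,\partial_ev|\le C\eta$ in $\{v>0\}\cap B_3$ for every unit
vector $e$.

Fix a small $\vartheta>0$. Let $e\cdot e_n\ge\vartheta$, and put
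$F=\vartheta^{-1}\partial_ev-v$. Then $F\ge-C\sqrt\eta/\vartheta$ in $B_2$, and
$F=0$ on $\{v=0\}$. For small $\eta$ we have $\mathcal AF\le-\frac12$ in
$\{v>0\}\cap B_2$. Suppose that $F(y)<0$ for some $y\in B_1$. Then
$F+|x-y|^2/(8n)$ is a supersolution in $\{v>0\}\cap\{|x-y|<1\}$ which is negative
at $y$ and nonnegative on the boundary. This is impossible. Hence
$\partial_ev\ge\vartheta v$ in $B_1$, and the free boundary is a Lipschitz graph
with constant at most $2\vartheta$.

We now use the boundary Harnack inequality of Ros-Oton and Torres-Latorre
\cite[Theorem 1.1]{RT}. It concerns two functions $v_1$ and $v_2>0$ in the part
of $B_1$ above a Lipschitz graph through $0$. They vanish on the graph and
satisfy $\|v_1\|_{L^1}\le1$ and $v_2(e_n/2)\ge1$. If the Lipschitz constant and
$\|\mathcal Av_i\|_\infty$ are small enough, then $v_1/v_2$ has bounded
$C^{0,\alpha}$ norm in $B_{1/2}$. All constants depend only on $n$ and the
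ellipticity.

We choose $\vartheta$, and then $\eta$, so that this applies to multiples of
$\partial_iv$ and $\partial_nv$. The level sets of $v$, and in the limit the free
boundary, are then uniformly $C^{1,\alpha}$. By boundary regularity for
$\partial_iv$ (see \cite[Section 8.11]{GT}), $v$ has bounded $C^{2,\alpha}$ norm
up to the free boundary, and $\partial_{nn}v\ge c>0$ there. The hodograph--Legendre
transformation of Kinderlehrer and Nirenberg \cite{KN} turns the problem into a
uniformly elliptic Dirichlet problem in a half-ball. Schauder's estimates for
that problem give the higher bounds.
\end{proof}

\begin{thm}\label{star}
For each $n\ge3$ there is an $\eps_n>0$ with the following property. Let $M$ be a
Cartan--Hadamard $n$-manifold with $-(1+\eps_n)^2\le K\le-1$. Then, for all
$p\in M$ and $t>0$,
\[
D(t)=\big\{\exp_p(s\theta):\ \theta\in\Sp^m,\ 0\le s<\mathcal R_t(\theta)\big\},
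\]
where $\mathcal R_t$ is a positive $C^\infty$ function on the unit sphere $\Sp^m$
of $T_pM$. For each $t_1$ and $k$, the functions $t^{-1/n}\mathcal R_t$,
$0<t\le t_1$, are bounded in $C^k(\Sp^m)$.
\end{thm}

\begin{proof}
Let $\eta>0$ be small, and take $\eps_n=\eps(n,\eta^2)$ from Lemma \ref{green}.
Then Lemma \ref{trap} applies with $\log\lambda=O(\eta^2)$. All implied constants
depend only on $n$.

Fix $z\in\partial D(t)$, and put $\ell=\min\{R,1\}$ and $s=\eta\ell$. We have
$R_-\le b(z)\le R_+$, so $\rho(z)\ge\ell/4$ by \eqref{brho}. Choose harmonic
coordinates centered at $z$ in which $\nabla\rho(z)=-\partial_n$. Near $z$ we
have $|\nabla^2\rho|\le C/\ell$, and so, for $x\in B_4$,
\[
b(sx)-b(z)=\rho(sx)-\rho(z)+O(\eta^2s)=-sx_n+O(\eta s).
\]
Since $R_+-R_-=O(\eta^2\ell)=O(\eta s)$, it follows that
$R_\pm-b(sx)=s(x_n+O(\eta))$. Moreover, $A'/A\le C/\ell$ near $R$, so that
\[
U_{R_\pm}(r)=\tfrac12(R_\pm-r)_+^2\,(1+O(\eta))\qquad\text{for }|R_\pm-r|=O(s).
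\]
By Lemma \ref{trap}, the function $v(x)=s^{-2}u_t(sx)$ satisfies
$|v-\frac12(x_n)_+^2|=O(\eta)$ on $B_4$. It solves the equation of Lemma
\ref{flat} with $a^{ij}(x)=g^{ij}(sx)$, and $|\nabla a^{ij}|=O(\eta)$.

We fix $\eta=\eta(n)$ so small that Lemma \ref{flat} applies. Then
$\partial D(t)$ is smooth near $z$, and its outer normal at $z$ makes an angle at
most $\pi/4$ with $\nabla\rho$. Thus every geodesic ray from $p$ crosses
$\partial D(t)$ transversally and outward, hence exactly once.

For $t\le t_1$, the points $z$ stay in a compact set, where the metric has
uniform $C^k$ bounds in harmonic coordinates by elliptic regularity. Also, $s$ is
then comparable to $t^{1/n}$. The last assertion therefore follows from the
bounds in Lemma \ref{flat}.
\end{proof}

\section{The Hele-Shaw exponential mapping}

Let $M$ be as in Theorem \ref{star}. We denote the outer unit normal of
$\partial D(t)$ by $\mathbf n$, and write $G_t=G_{D(t)}(p,\cdot)$.

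\begin{lem}\label{darcy}
The function $\mathcal R_t(\theta)$ is $C^\infty$ in $(t,\theta)$ for $t>0$, and
\begin{equation}\label{vel}
\partial_t\mathcal R_t=\frac{|\nabla G_t|}{\langle\mathbf n,\nabla\rho\rangle}>0,
\end{equation}
where the right hand side is evaluated at $\exp_p(\mathcal R_t(\theta)\theta)$.
\end{lem}

\begin{proof}
The functions $\mathcal R_t$ increase with $t$, are locally bounded in every
$C^k$, and enclose the volume $t$. Hence $t\mapsto\mathcal R_t$ is continuous in
every $C^k$.

For $t<t'$, put $v=(u_{t'}-u_t)/(t'-t)$. Then
$\Delta v=\chi_{D(t')\setminus D(t)}/(t'-t)-\delta_p$, and the maximum principle
gives $G_t\le v\le G_{t'}$. We test against a smooth function $\varphi$ and let
$t'-t\to0$, to obtain
\[
\frac d{dt}\int_{D(t)}\varphi\,dV=\varphi(p)+\int_MG_t\,\Delta\varphi\,dV
=\int_{\partial D(t)}\varphi\,|\nabla G_t|\,dS .
\]
Choose $\varphi$ to depend only on $\theta$ away from $p$, and integrate in $t$.
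Since the right hand side of \eqref{vel} is continuous in $(t,\theta)$, this
gives the equality in \eqref{vel}. Positivity is Hopf's lemma.

By Schauder theory on a fixed reference domain, the right hand side of
\eqref{vel} is a smooth function of $\mathcal R_t\in C^{k+1,\alpha}$ with values
in $C^{k,\alpha}$, for every $k\ge1$. Induction on the number of $t$-derivatives
completes the proof.
\end{proof}

Let $\omega_n$ be the volume of the Euclidean unit ball.

\begin{thm}\label{exp}
Let $M$ be as in Theorem \ref{star}, and let $p\in M$. There is a unique
homeomorphism $\Phi=\HSexp_p:T_pM\to M$ such that
\begin{itemize}
\item $\Phi(0)=p$, and $\Phi$ is a $C^\infty$ diffeomorphism away from the origin,
\item the ball $\{|v|<r\}$ is mapped onto $D(\omega_nr^n)$ for every $r>0$,
\item each ray from the origin is mapped onto a curve orthogonal to all the
hypersurfaces $\partial D(t)$, and
\item $\exp_p^{-1}\Phi(v)=v+O(|v|^2)$ as $v\to0$.
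\end{itemize}
\end{thm}

\begin{proof}
Put $t=\omega_nr^n$ and $\mathcal R(r,\theta)=\mathcal R_t(\theta)$. By Lemma
\ref{darcy} and \eqref{balls}, the map
$(r,\theta)\mapsto\exp_p(\mathcal R(r,\theta)\theta)$ is a diffeomorphism of
$(0,\infty)\times\Sp^m$ onto $M\setminus\{p\}$. The orthogonal trajectories of the
hypersurfaces $\partial D(t)$, parametrized by $r$, have velocity
$n\omega_nr^{n-1}|\nabla G_t|\,\mathbf n$. Their angular coordinate therefore
solves a smooth equation $d\theta/dr=X(r,\theta)$.

We claim that $X(r,\cdot)$ stays bounded in every $C^k$ as $r\to0$. By
\eqref{balls}, we have $\mathcal R/r-1=O(r^2)$ uniformly. Interpolation with the
$C^{2k}$ bound of Theorem \ref{star} gives $\mathcal R/r-1=O(r)$ in $C^k$. Thus
$d_\theta\mathcal R=O(r^2)$ in every $C^k$. In polar coordinates the metric is
$ds^2+s^2g_s$, with $g_s$ smooth up to $s=0$. The angular component of
$\mathbf n$ is $-s^{-2}\operatorname{grad}_{g_s}\mathcal R$, at $s=\mathcal R$,
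times a normalizing factor, so it is bounded in every $C^k$. The factor
$r^{n-1}|\nabla G_t|$ is bounded in every $C^k$ by Schauder's estimates on the
rescaled domains, because $G_t\le C\rho^{2-n}$. This proves the claim.

It follows that for each $\xi\in\Sp^m$ there is a unique solution
$\theta(r,\xi)$ with $\theta(0+,\xi)=\xi$. It satisfies
$\theta(r,\xi)=\xi+O(r)$, and $\theta(r,\cdot)$ is a diffeomorphism of $\Sp^m$.
The mapping
\[
\Phi(r\xi)=\exp_p\big(\mathcal R(r,\theta(r,\xi))\,\theta(r,\xi)\big)
\]
has the four properties. Conversely, the second and third properties force the
differential equation, and the fourth fixes its initial value.
\end{proof}

\section{Examples that are not simply connected}

Let $(N,g_0)$ be a Cartan--Hadamard manifold of dimension $m$, with curvature
$K_0$. On $N\times\R$ we consider the metric
\begin{equation}\label{warp}
g=\cosh^2\!\sigma\;g_0+f(x,\sigma)^2\,d\sigma^2,\qquad \inf f>0 .
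\end{equation}
It is complete, and the projection onto $N$ does not increase distances. For
$N=\Hy^m$ and $f=1$ we get $\Hy^n$. If $f$ does not depend on $\sigma$, then
\begin{equation}\label{sep}
f^2\cosh^2\!\sigma\;\Delta=\cL+\cT,\qquad
\cL=f\operatorname{div}_0(f\nabla_0),\quad
\cT=\cosh^{2-m}\!\sigma\;\partial_\sigma(\cosh^m\!\sigma\;\partial_\sigma).
\end{equation}
Direct computation gives
\begin{equation}\label{fibre}
\cT\sech^m\!\sigma=-m\sech^m\!\sigma,\qquad
\cT(1+\sech\sigma)\le-\cosh\sigma\le-\tfrac12(1+\sech\sigma).
\end{equation}

\begin{lem}\label{curv}
Suppose that $|\nabla_0f|$, $f|\nabla_0^2f|$ and $|\partial_\sigma\log f|$ are at
most $\frac14$. Then $-2f^{-2}+\inf K_0\le K\le0$. If $N=\Hy^m$ and $f\le1$, then
$K\le-\frac14$.
\end{lem}

\begin{proof}
The slices $\{\sigma=\text{const}\}$ have unit normal $e=f^{-1}\partial_\sigma$,
and they are umbilic with principal curvature $f^{-1}\tanh\sigma$. Every tangent
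plane has an orthonormal basis $Y$, $e\cos\vartheta+X\sin\vartheta$, where $X$
and $Y$ are orthonormal and tangent to the slice. By the Gauss, Codazzi and
Riccati equations, its curvature is given by
\begin{align*}
-f^2K={}&\cos^2\!\vartheta\,\big(1-\tanh\sigma\,\partial_\sigma\log f
+f\,\nabla_0^2f(Y,Y)\big)-2\sin\vartheta\cos\vartheta\,\tanh\sigma\;Xf\\
&+\sin^2\!\vartheta\,\big(\tanh^2\!\sigma-f^2K_0\sech^2\!\sigma\big).
\end{align*}
Since $X$ and $Y$ have $g_0$-length at most $1$, the mixed term is at most
$\frac14(\cos^2\vartheta+\sin^2\vartheta\tanh^2\sigma)$ in modulus. Hence
\[
\tfrac14\cos^2\!\vartheta+\sin^2\!\vartheta\,\big(\tfrac34\tanh^2\!\sigma
+f^2|K_0|\sech^2\!\sigma\big)\le-f^2K\le2+f^2|K_0|,
\]
and the assertions follow.
\end{proof}

\begin{thm}\label{handles}
Let $E\subset\Hy^{n-1}$ be compact and connected, and let $U$ be an open set
containing $E$. There is a complete real-analytic metric on
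$\Hy^{n-1}\times\R$, with curvature between two negative constants, such that for
some $p$ and $t$
\[
E\times\{0\}\subset D(t)\subset U\times\R .
\]
In particular, if $U$ retracts onto $E$, then $D(t)$ retracts onto $E\times\{0\}$.
\end{thm}

\begin{proof}
Choose $0<\delta\le1$ so that $U$ contains the $3\delta$-neighborhood of $E$. Let
$\chi$ be smooth, $0\le\chi\le1$, equal to $1$ near $E$, and supported in the
$\delta$-neighborhood of $E$. Fix $0<c_0\le\frac12$ so that $c_0|\nabla_0\chi|$
and $c_0|\nabla_0^2\chi|$ are at most $\frac18$. Let $0<\eps\le\frac1{16}$. By
Whitney's approximation theorem \cite{Wh}, there is a real-analytic $f$ on
$\Hy^m$ such that $f-\eps-c_0\chi$, its gradient and its Hessian are everywhere at
most $\eps/2$ in norm. By Lemma \ref{curv}, the metric \eqref{warp} has
$-9\eps^{-2}\le K\le-\frac14$. Let $p\in E\times\{0\}$.

Fix a smooth bounded domain $B$ with
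$E\times\{0\}\subset B\subset\{\chi=1\}\times\R$. The metrics converge in
$C^2(\bar B)$ as $\eps\to0$. By \eqref{lower}, we can therefore fix $t$ so that
$u_t>0$ on $E\times\{0\}$ for all small $\eps$.

Now let $x_0\notin U$, and put $d_0=d_{\Hy^m}(x_0,\cdot)$. On the cylinder
$\{d_0\le\delta\}\times\R$ we have $f\le3\eps/2$ and $|\nabla_0f|\le\eps/2$. There,
$u_t$ is subharmonic, and $u_t\le tG\le\Lambda:=C(n)\,t\,\delta^{2-n}$. Put
$\varphi=\exp\{c(d_0^2-\delta^2)/\eps\}$. If $c=c(n)>0$ is small, then
\[
\cL\varphi\le(9c^2+C(n)\,c\,\eps)\,\varphi\le\tfrac12\varphi
\]
on the cylinder. By \eqref{sep} and \eqref{fibre}, the function
$(1+\sech\sigma)\varphi$ is superharmonic there. It is at least $1$ on the wall of
the cylinder, and $u_t$ has compact support. Hence
\[
u_t\le2\Lambda\,e^{-3c\delta^2/(4\eps)}\qquad\text{on }\{d_0\le\delta/2\}\times\R .
\]
If $z=(x_0,\sigma)$ belonged to $D(t)$, then Lemma \ref{nondeg} and the bound
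$K\ge-9\eps^{-2}$ would give $\sup_{B(z,\delta/2)}u_t\ge\eps\delta^2/C(n)$. For
small $\eps$, chosen independently of $x_0$, the two estimates are incompatible.
\end{proof}

\begin{cor}\label{closed}
Let $E$ be a compact connected polyhedron in $\R^{n-1}$. There is a closed
$n$-manifold of negative curvature whose universal cover contains a Hele-Shaw
domain with a retract homeomorphic to $E$.
\end{cor}

\begin{proof}
Identify $\R^{n-1}$ with $\Hy^{n-1}$, and apply Theorem \ref{handles} with a
neighborhood $U$ that retracts onto $E$. Replace $f$ by $1-\zeta(1-f)$, where
$\zeta(x,\sigma)\in[0,1]$ has compact support and equals $1$ near
$\overline{D(t)}$. If the first two derivatives of $\zeta$ are small enough, Lemma
\ref{curv} still gives $K\le-\frac14$. The new metric is that of $\Hy^n$ outside a
ball.

Closed hyperbolic $n$-manifolds exist \cite{Bo}. Their fundamental groups are
residually finite, so they have finite covers containing arbitrarily large
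embedded balls. We insert our metric in such a ball. The universal cover of the
result contains an isometric copy of a neighborhood of $\overline{D(t)}$. The
function $u_t$, extended by zero, solves \eqref{eq} on this cover. By uniqueness,
$D(t)$ is a Hele-Shaw domain there.
\end{proof}

Taking $E$ to be a circle, we get Hele-Shaw domains that are not simply
connected, in every dimension $n\ge3$.

\section{An example with a hole}

We first build a manifold $M_0$ in which fluid from a distant source approaches
the center evenly along an equator. We then replace the center by a flat chamber
surrounded by a twisted collar.

Let $R$ be large, and let $0<\kappa\le\frac1{12}$. Choose a smooth function
$\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,R]$ and to $0$ on
$[R+1,\infty)$. Let $\alpha''=\zeta\alpha$, with $\alpha(0)=0$ and $\alpha'(0)=1$.
Then $N=(\R^m,\,dr^2+\alpha(r)^2g_{\Sp^{m-1}})$ has $-1\le K_0\le0$. Let $f(r)$ be
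smooth, with $f=1$ on $[0,R]$, $0\le f''\le2\kappa$, and $f'=\kappa$ on
$[R+1,\infty)$. We have $\alpha'/\alpha\le\coth1$ for $r\ge1$, and
$\alpha'/\alpha\le1/(r-R-1)$ for $r>R+1$. Hence
\[
f\alpha'/\alpha\le3\quad(r\ge1),\qquad|\nabla_0f|\le\kappa,\qquad
f|\nabla_0^2f|\le3\kappa .
\]
By Lemma \ref{curv}, the metric \eqref{warp} makes $M_0=N\times\R$ a
Cartan--Hadamard manifold with $K\ge-3$. It agrees with $\Hy^n$ on $\{r<R\}$. Let
$o_0$ be the point $r=\sigma=0$, and let $G_0$ be the Green function of $M_0$ with
pole $o_0$. In the variable $\ell=\int_0^rdr/f$,
\begin{equation}\label{cyl}
\cL=\partial_\ell^2+(m-1)\frac{f\alpha'}{\alpha}\,\partial_\ell
+\frac{f^2}{\alpha^2}\,\Delta_{\Sp^{m-1}} .
\end{equation}

Let $F(r)$ be the regular radial solution of $\cL F=mF$ with $F(0)=1$; it is
increasing. By \eqref{sep} and \eqref{fibre}, the function
\[
h_0=F(r)\sech^m\!\sigma
\]
is harmonic on $M_0$. The corresponding function on $\Hy^n$ is rotation invariant
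and tends to $0$ at all ideal points off the equator $\{\sigma=0\}$. On $\{r<R\}$,
therefore, $h_0$ is the hyperbolic Poisson integral of the uniform probability
measure $\nu$ on this equator. We put $\beta=1/(2n)$.

\begin{lem}\label{integral}
If $\kappa=\kappa(n)$ is small enough, then
$\int_{M_0\setminus B(o_0,2)}G_0\,h_0^\beta\,dV\le C(n)$.
\end{lem}

\begin{proof}
The function $q=\partial_\ell F/F$ satisfies
$\partial_\ell q=m-q^2-(m-1)(f\alpha'/\alpha)q$. For $r\ge1$, the right hand side
is positive when $0\le q\le\frac14$. Thus $q\ge c(n)>0$ for $r\ge1$, and
\[
f^2|\nabla\log h_0|^2=m^2\tanh^2\!\sigma+q^2\sech^2\!\sigma\ge c(n)
\qquad\text{outside }B(o_0,2).
\]
For $\varphi=f^2h_0^\beta$ we have
\[
\frac{\Delta\varphi}{\varphi}\le-\beta(1-2\beta)|\nabla\log h_0|^2
+8|\nabla\log f|^2+2\Delta\log f .
\]
The last two terms vanish for $r\le R$, and are at most $C(n)\kappa f^{-2}$
elsewhere. For small $\kappa$, then, $\varphi$ is superharmonic, and
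$-\Delta\varphi\ge c(n)h_0^\beta$ outside $B(o_0,2)$. Since $\varphi>0$, the Riesz
decomposition gives $\int G_0\,(-\Delta\varphi)\,dV\le\varphi(o_0)=1$.
\end{proof}

We fix such a $\kappa$, and turn to the twist. Write the points of
$\Sp^m\subset\R^n$ as $(x_1,y,x_n)$, with $y\in\R^{n-2}$, so that the equator is
$\{x_n=0\}$. Let $d\theta$ be the uniform probability measure on $\Sp^m$. For a
parameter $k$, let $\Psi_\tau$ rotate $(x_1,x_n)$ by the angle $\tau ky_1$. This is
where we need $n\ge3$. The diffeomorphisms $\Psi_\tau$ preserve $d\theta$. Put
$\nu_k=(\Psi_1^{-1})_*\nu$.

Under $\nu$, the variable $y$ has density proportional to $(1-|y|^2)^{-1/2}$ in the
unit ball, while under $d\theta$ it has constant density. By the Riemann--Lebesgue
lemma, $\nu_k$ tends weakly, as $k\to\infty$, to the average of $\nu$ over the
rotations of $(x_1,x_n)$. This average is $c_1(1-|y|^2)^{-1/2}d\theta$, where
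$c_1=c_1(n)>0$.

Let $C_1$ be the constant in Harnack's inequality $\sup_{B_{1/2}}h\le C_1h(0)$ for
the Euclidean unit ball, and let $P$ be the Poisson integral of that ball. We put
\[
\lambda=\frac1{64nC_1},\qquad\delta=\tfrac14\min\{1,n\lambda c_1\},
\]
and fix $k$ so large that
\begin{equation}\label{dense}
P[\nu_k](x)\ge\tfrac34c_1\qquad\text{for }|x|=1-\delta .
\end{equation}

Let $L$ be large, and put $\varrho=s-L-1+\operatorname{arsinh}(2L)$. Choose a smooth
convex function $w$ with $w(s)=s$ for $s\le L$ and $w(s)=\sinh\varrho$ for
$s\ge L+1$. Then $w\ge Le^{s-L-1}$ for $s\ge L$. Let $\tau_0$ be a fixed smooth
function that rises from $0$ to $1$ inside $(0,1)$. In polar coordinates
$(s,\theta)$ about a point $o$, consider the metric
\[
ds^2+w(s)^2g_s,\qquad g_s=\Psi_{\tau(s)}^*\,g_{\Sp^m},\qquad
\tau(s)=\tau_0\Big(\frac{s-L-1}T\Big).
\]
For $s\le L+1$ its curvature is nonpositive, since $w$ is convex. For $s\ge L+1$,
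the spheres have intrinsic curvature $w^{-2}$ and shape operator
$\coth\varrho+O(1/T)$. The first derivatives of the error term are $O(1/T)$ as
well. By the Gauss, Codazzi and Riccati equations, $K=-1+O(1/T)$ there, uniformly
in $L$. We fix $T=T(n)$ so that $K<0$ for $s\ge L+1$.

For $s\ge L+1+T$, the map $(s,\theta)\mapsto(\varrho,\Psi_1\theta)$ is an isometry
onto the exterior of a ball in $\Hy^n$. We use it to glue our metric into $M_0$ in
place of that ball about $o_0$. For large $R$, the result is a Cartan--Hadamard
manifold $M$. It contains the flat ball $B=\{s<L\}$, and it agrees with $M_0$
outside $Z=\{s\le L+T+3\}$ and within distance $2$ of $\partial Z$. Below, $C$
denotes constants that depend only on $n$.

\begin{lem}\label{limit}
For large $L$ we may choose $R=R(L)$ so that $M$ carries a positive harmonic
function $H$ with the following properties.
\begin{enumerate}
\item[(a)] $H(Lx)\to P[\nu_k](x)$ as $L\to\infty$, locally uniformly for $|x|<1$.
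\item[(b)] $H\le CL^{2m}h_0$ and $G(o,\cdot)\le2G_0$ outside $Z$.
\item[(c)] $\int_Z\big(G(o,\cdot)-G_B(o,\cdot)\big)\,dV\le CL$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ for $s\le L+T+1$ and to $1$ outside $Z$. Put
\[
H=\chi h_0+\int_ZG(\cdot,y)\,\Delta(\chi h_0)(y)\,dV(y).
\]
Then $H$ is harmonic. Outside $Z$, the difference $|H-h_0|$ is at most
$d(\cdot,Z)^{2-n}$ times a constant that depends on $L$ but not on $R$. By the
maximum principle, $H>0$. We take $R\ge L$ so large that $|H-h_0|\le1/L$ on the
sphere $\{\varrho=R\}$.

Since the $\Psi_\tau$ preserve volume, the Laplacian on $\{\varrho\le R\}$ is
$w^{-m}\partial_s(w^m\partial_s)+w^{-2}\Delta_{g_s}$. Hence
$\int H(s,\theta)\,d\theta=H(o)$ for all these spheres, and $H(o)=1+O(1/L)$. Let
$\varphi$ be a spherical harmonic, and put
$I(s)=\int H(s,\theta)\varphi(\theta)\,d\theta$. Then
\[
|(w^mI')'|=w^{m-2}\Big|\int H\,\Delta_{g_s}\varphi\,d\theta\Big|
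\le C_\varphi w^{m-2}.
\]
In $B$, the function $I$ is a multiple of a fixed power of $s$, so that
$|I'(L)|\le C_\varphi/L$. It follows that
\[
|I'(s)|\le C_\varphi\big(w^{-1}+(s-L)w^{-2}\big),\qquad s\ge L.
\]
The integral of the right hand side is $O(1/L)$. At $\varrho=R$ we have
$I=\int\varphi\,d\nu_k+o(1)$, because $h_0$ is the Poisson integral of $\nu$. Thus
the positive measures $H(L,\theta)\,d\theta$ tend weakly to $\nu_k$, which gives
(a).

On $\partial Z$ we have $w\le CL$. The mean value identity and Harnack's inequality
give $H\le Cw^m$ there, while $h_0\ge e^{-m\varrho}\ge w^{-m}/C$. Since $H-h_0\to0$
at infinity, the first estimate in (b) follows from the maximum principle.

The Green function of the ball $\{\varrho<R\}$ with pole $o$ is radial, and it
differs from $G(o,\cdot)$ by at most $CR^{2-n}$ on that ball. So, as $R\to\infty$,
\[
G(o,\cdot)-\Gamma(s)\to0\quad\text{uniformly on }Z,\qquad\text{where }
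\Gamma(s)=\frac1{|\Sp^m|}\int_s^\infty w^{-m}.
\]
In the same way, $G_0\to\gamma(\varrho)=\Gamma(s)$ on $\partial Z$. For large $R$,
the second estimate in (b) therefore holds on $\partial Z$, and hence outside $Z$.
Finally, $\Gamma-G_B(o,\cdot)=\Gamma(L)\le CL^{-m}$ on $B$, and $w^m\Gamma\le C$ for
$s\ge L$. This gives (c), after a further increase of $R$.
\end{proof}

Next, we keep $M$ fixed and send the source to infinity. Let $p_j$ be points with
$\sigma=0$ and $\ell=\ell_j\to\infty$. Put
\[
h_j=\frac{G(p_j,\cdot)}{G(p_j,o)},\qquad
Z_j=\{|\ell-\ell_j|\le1,\ |\sigma|\le1\}.
\]
Note that $Z_j$ contains $B(p_j,1)$.

\begin{lem}\label{far}
We have $h_j\to H/H(o)$ locally uniformly. Moreover, $h_j\le C_MH$ outside $Z_j$,
where $C_M$ does not depend on $j$.
\end{lem}

\begin{proof}
For a function $h$ on $\{r>R\}$, we regard $\tilde h=h\cosh^m\sigma$ as a function
on $\{r>R\}\times\Sp^{m+2}$, where now $\{r>R\}\subset N$. It depends on the last
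factor only through the latitude $\phi$, given by $\tan\phi=\sinh\sigma$. Since
\[
\cosh^m\!\sigma\;\cT h=\partial_\phi^2\tilde h-(m+1)\tan\phi\;\partial_\phi\tilde h
-m\tilde h,
\]
the equation $\Delta h=0$ becomes
\begin{equation}\label{lift}
(\cL+\Delta_{\Sp^{m+2}}-m)\,\tilde h=0 .
\end{equation}
If $\tilde h$ is bounded near the two poles of $\Sp^{m+2}$, then \eqref{lift} holds
across them, since they have codimension $m+2$. This applies to $H$ by Lemma
\ref{limit}(b). It applies to $h_j$ because $\sech^m\sigma$ is superharmonic outside
$Z$, so that a multiple of it dominates $h_j$ outside a compact set.

The ratio $f/\alpha$ has a positive limit at infinity. By \eqref{cyl}, equation
\eqref{lift} is therefore uniformly elliptic, with bounded coefficients, on a
half-cylinder with cross-section $\Sp^{m-1}\times\Sp^{m+2}$. So Harnack's inequality
holds for the lifted functions, with constants independent of $\ell$.

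In particular, $\sup h_j/H\le C_M\inf h_j/H$ on the connected set
$\{|\ell-\ell_j|\le2\}\setminus Z_j$. Both $h_j$ and $H$ tend to $0$ as
$|\sigma|\to\infty$ with $r$ bounded. By the maximum principle, the infimum of
$h_j/H$ over the wall $\{\ell=\ell_j-2\}$ is at most $1/H(o)$. Hence $h_j\le C_MH$
on $\partial Z_j$, and then everywhere outside $Z_j$.

Let $h$ be a subsequential limit of the $h_j$, and put $c=\inf h/H$. Then $v=h-cH$
is harmonic, with $0\le v\le C_MH$ and $\inf v/H=0$. By the maximum principle, the
infimum of $v/H$ over the wall $\{\ell=\text{const}\}$ tends to $0$ as
$\ell\to\infty$. By Harnack's inequality, so does the supremum. A last application
of the maximum principle gives $v=0$. Since $h(o)=1$, we get $h=H/H(o)$.
\end{proof}

\begin{thm}\label{hole}
For each $n\ge3$ there are a Cartan--Hadamard $n$-manifold $M$, a point $p\in M$
and a time $t>0$ such that $M\setminus D(t)$ has a bounded component with nonempty
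interior.
\end{thm}

\begin{proof}
Let $M$ be as above. Take $p=p_j$ and $t=\lambda L^2/G(p_j,o)$, so that
$tG=\lambda L^2h_j$. We show that if $L$ is large, and then $j$ is large, the domain
$D(t)$ misses the ball $\{s<L/4\}$ and contains the sphere $\{s=(1-\delta)L\}$.

On $\{s\le L/2\}$, Harnack's inequality gives $u_t\le\lambda L^2C_1=L^2/(64n)$. If
a point with $s<L/4$ belonged to $D(t)$, then Lemma \ref{nondeg} would give a value
of $u_t$ at least $(L/4)^2/(2n)=L^2/(32n)$ there. So $D(t)$ misses $\{s<L/4\}$.

By \eqref{eq}, we have in $B$ that
\begin{equation}\label{final}
u_t\ge\lambda L^2h_j-\frac{L^2-s^2}{2n}-Y,\qquad
Y=\int_{D(t)}\big(G(\cdot,y)-G_B(\cdot,y)\big)\,dV(y).
\end{equation}
The function $Y$ is nonnegative and harmonic in $B$. We estimate $Y(o)$ by
splitting the integral into three parts.

The part over $Z$ is at most $CL$, by Lemma \ref{limit}(c).

On $Z_j$ we have $h_0\ge\sech^m1$, and so $G(o,\cdot)\le CG_0h_0^\beta$. By Lemma
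\ref{integral}, the part over $Z_j$ tends to $0$ as $j\to\infty$.

Let $z\in D(t)\setminus(Z\cup Z_j)$. The ball $B(z,1)$ does not contain $p_j$, and
$K\ge-3$ on it. Lemma \ref{nondeg}, the bound $u_t\le\lambda L^2h_j$, and Harnack's
inequality show that $L^2h_j(z)\ge1/C$. The remaining part of $Y(o)$ is therefore at
most
\[
C\int_{M\setminus(Z\cup Z_j)}G(o,\cdot)\,(L^2h_j)^\beta\,dV .
\]
By Lemmas \ref{integral}, \ref{limit}(b) and \ref{far}, dominated convergence
applies as $j\to\infty$. Since $(2m+2)\beta=1$, the limit is at most
\[
C\,L^{(2m+2)\beta}\int_{M\setminus Z}G_0\,h_0^\beta\,dV\le CL .
\]

Thus $Y(o)\le CL$ for large $j$. As $\delta$ depends only on $n$, Harnack's
inequality gives $Y\le CL$ on the sphere $\{s=(1-\delta)L\}$. By \eqref{dense} and
Lemmas \ref{limit}(a) and \ref{far}, we have $h_j\ge c_1/2$ on this sphere, for
large $L$ and $j$. There, \eqref{final} yields
\[
u_t\ge\tfrac12\lambda c_1L^2-\frac{\delta L^2}n-CL
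\ge\tfrac14\lambda c_1L^2-CL,
\]
which is positive for large $L$. The component of $M\setminus D(t)$ that contains
$\{s<L/4\}$ is therefore bounded.
\end{proof}

\end{document}
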